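# A short proof that non-degenerate Liouville tori are KAM stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounemoura proved that a Kolmogorov non-degenerate invariant torus with any non-resonant frequency is KAM stable, in the finitely differentiable, smooth, Gevrey and analytic classes. His proof combines the classical KAM theorem with normal form theorems based on the geometry of numbers and iterated periodic averaging. We give a proof that needs none of this normal form theory. KAM stability follows from one explicit change of variables. The quantitative estimates, including the exponentially small one, follow from Parseval's identity and one contraction, the same in every regularity class.

## 1. Statements

Let $n\ge2$, $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ and $U_\rho=\mathbb T^n\times\{|I|<\rho\}$, where $|\cdot|$ is the maximum norm. Write $\langle\cdot\rangle$ for the average over $\mathbb T^n$. Near $I=0$, consider

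$$H(\theta,I)=\omega\cdot I+A(\theta)I\cdot I+R(\theta,I),\qquad R=O(|I|^3),$$

with $A$ symmetric. We assume throughout that $k\cdot\omega\ne0$ for all $k\in\mathbb Z^n\setminus\{0\}$ and that $A_0=\langle A\rangle$ is invertible.

A *KAM torus* is an invariant Lagrangian torus on which the flow is conjugate to a Diophantine linear flow. For a measurable union $\mathcal K$ of KAM tori, put

$$d_\varepsilon(\mathcal K)=\operatorname{Leb}(U_\varepsilon\setminus\mathcal K)/\operatorname{Leb}(U_\varepsilon).$$

We write $\|F\|_l$ for the $C^l$ (Hölder) norm. A function is *$\alpha$-Gevrey*, $\alpha\ge1$, if

$$\|F\|_{\alpha,L}=\sup_{j\ge0}\frac{\|D^jF\|_0}{L^j\,j!^{\alpha}}$$

is finite for some $L$. The case $\alpha=1$ is the real-analytic one.

**Theorem 1 (KAM stability).** *Let $H$ be $C^l$ with $l$ large enough ($l>3n+1$ suffices), or smooth, or $\alpha$-Gevrey. There are unions $\mathcal K_\varepsilon\subset U_\varepsilon$ of KAM tori with $d_\varepsilon(\mathcal K_\varepsilon)\to0$ as $\varepsilon\to0$. The tori are respectively finitely differentiable, smooth, or $\alpha$-Gevrey.*

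For the quantitative version, set $R_\varepsilon(\theta,I)=\varepsilon^{-3}R(\theta,\varepsilon I)$ and

$$\Psi(Q)=\max_{0<|k|_1\le Q}|k\cdot\omega|^{-1},\qquad \Delta(x)=\sup\{Q\ge1:Q\Psi(Q)\le x\},\qquad \mu=\frac1{\Delta(1/\varepsilon)}.$$

Non-resonance gives $\mu\to0$ as $\varepsilon\to0$. As in [Bo16], the constants depend on bounds for $A$ and $R_\varepsilon$ on $U_2$ in the class considered. For smooth or Gevrey $H$, Taylor's formula gives such bounds uniformly in $\varepsilon$.

**Theorem 2 (measure estimates).** *In each case below there are $c,C>0$ such that the conclusion holds whenever $\mu\le c$.*

1. *Let $A$ and $R_\varepsilon$ be bounded in $C^l$, $l>3n$, and let $l'<l-2n$. There is a union $\mathcal K\subset U_\varepsilon$ of $C^{l'}$ KAM tori with $d_\varepsilon(\mathcal K)\le C\sqrt\mu$. If $H$ is smooth, these tori are smooth.*
2. *Let $H$ be smooth and $\kappa>0$. There is a union $\mathcal K\subset U_{(1+C\mu)\varepsilon}$ of smooth KAM tori with $d_\varepsilon(\mathcal K)\le C\mu^\kappa$.*
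3. *Let $H$ be $\alpha$-Gevrey. There is a union $\mathcal K\subset U_{(1+C\mu)\varepsilon}$ of $\alpha$-Gevrey KAM tori, with a common Gevrey constant, such that $d_\varepsilon(\mathcal K)\le C\exp(-c\mu^{-1/\alpha})$.*

*The constants depend on $\omega$ only through $|\omega|$.*

The factor $1+C\mu$ in parts 2 and 3 cannot be replaced by $1$; see Section 5.

### Previous work

For Diophantine $\omega$, Theorem 1 follows from the Birkhoff normal form and the KAM theorem. Eliasson, Fayad and Krikorian [EFK15] proved it for analytic $H$ when $\omega$ has a finite uniform Diophantine exponent, and asked about general $\omega$.

Bounemoura [Bo16] answered their question. Theorem 1 is his main theorem, and parts 1 and 3 of Theorem 2 are his Theorems 4–6. He expected part 2 but did not claim it.

His proof, the only one I know of, rescales $H$ and then applies the normal form theorems of [Bo13a, Bo13b] and the KAM theorem. Those normal forms require:

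- approximating $\omega$ by $n$ independent periodic vectors, using the geometry of numbers [BF13];
- averaging successively along these $n$ periodic flows;
- in the Gevrey case, an unbounded number of averaging steps, controlled by the estimates of [MS02].

### What is new

The contribution is the proof. We keep Bounemoura's rescaling and his final appeal to the classical KAM theorem, and dispense with all three ingredients above.

For Theorem 1, it suffices to remove finitely many harmonics of $A$, chosen *before* $\varepsilon$ (Section 3).

For Theorem 2, we solve a Fourier-truncated Hamilton–Jacobi equation *exactly* (Section 4). It takes the form $g=f(\theta,p+\nabla G*g)$ with $\nabla G$ small in $L^1$, so it is a contraction with no loss of derivatives. The whole normal form remainder is then the Fourier tail of $g$, and its smallness requires no iteration of coordinate changes.

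The two sections are independent. Fourier truncation goes back to Arnold [Ar63], and [Bo16] mentions it as a possible route in the analytic case. The way we sum the small divisors is due to Rüssmann [Rü75].

## 2. Classical tools

Products, compositions, and inverses of maps $C^1$-close to the identity preserve bounds in $C^l$, $l\ge1$. The same holds for Gevrey bounds, and for differentiation, at the price of enlarging $L$ (see [Ko79] and the appendix of [Pop04]). We use these facts freely.

The only other input is the KAM theorem for a quadratic integrable part.

**KAM theorem.** *Fix $M\ge1$ and a norm $\|\cdot\|$, either $\|\cdot\|_s$ with $s>3n-1$ or $\|\cdot\|_{\alpha,L}$. In the first case fix also $s'<s-2n+1$. There are $\delta_0,C>0$ with the following property. Let $\Omega\in\mathbb R^n$, let $B$ be symmetric with $|B|,|B^{-1}|\le M$, let $\frac12\le\rho\le1$, and suppose $\|P\|\le\delta\le\delta_0$ on $U_\rho$. Then*

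$$\Omega\cdot I+BI\cdot I+P(\theta,I)$$

*has KAM tori in $U_\rho$, with distinct frequencies, that cover $U_\rho$ up to measure $C\sqrt\delta$. In the first case the tori are $C^{s'}$, and they are smooth if $P$ is smooth. In the second case they are $\alpha$-Gevrey with uniform bounds.*

The first case is Pöschel's Theorem A in [Pö82] with its measure estimate. For $\alpha=1$ see [BC18, Theorem 1]. For $\alpha>1$ see [Pop04, Theorems 1.1 and 2.1, Corollary 1.2].

As in [Bo16], we use that the constants do not depend on $\Omega$. In [Pö82] and [BC18] they involve the integrable part only through its Hessian. Popov takes the frequency $\xi$ as a parameter, which here gives

$$\text{const}+\xi\cdot J+BJ\cdot J+P\big(\theta,(2B)^{-1}(\xi-\Omega)+J\big).$$

Thus $\Omega$ merely translates the parameter domain. Popov fixes a ball containing this domain. That ball enters his constants only through the approximation lemma [Pop04, Proposition 3.1], which is invariant under translations of $\xi$, so it may be centred at $\Omega$. Finally, for $\tau>n-1$, the vectors that are not $(\gamma,\tau)$-Diophantine have measure $O(\gamma)$ in a ball of given radius, wherever it is centred.

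**Rescaling.** Up to the dilation $I\mapsto\varepsilon I$ and a constant change of time, $H$ on $U_{2\varepsilon}$ has the same flow as

$$H_\varepsilon(\theta,I)=\varepsilon^{-2}H(\theta,\varepsilon I)=\Omega\cdot I+f(\theta,I),\qquad \Omega=\omega/\varepsilon,\quad f=AI\cdot I+\varepsilon R_\varepsilon,$$

on $U_2$. So we must cover most of $U_1$ by KAM tori of $H_\varepsilon$.

## 3. Proof of Theorem 1

By Taylor's formula, $f=\int_0^1(1-t)\,\partial_I^2H(\theta,t\varepsilon I)I\cdot I\,dt$. Hence $f$ is bounded in $C^{l-2}$, or in some norm $\|\cdot\|_{\alpha,L}$, and tends uniformly to $AI\cdot I$ as $\varepsilon\to0$. The Fejér means of $A$ are bounded in the same norm and tend uniformly to $A$. By interpolation, both limits hold in $\|\cdot\|_s$ for a fixed $s\in(3n-1,l-2)$, respectively in $\|\cdot\|_{\alpha,2L}$. (For smooth $H$, take any finite $l>3n+1$.)

Given a small $\delta>0$, we can therefore fix a trigonometric polynomial $\tilde A$ with mean $A_0$ such that

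$$\|f-\tilde AI\cdot I\|\le\delta\quad\text{for all small }\varepsilon.$$

Since $\omega$ is non-resonant, there is a trigonometric polynomial $W$ with $\omega\cdot\partial_\theta W=\tilde A-A_0$. Let $\phi^t$ be the Hamiltonian flow of $W(\theta)I\cdot I$. This Hamiltonian is entire and independent of $\varepsilon$. So, on the complex neighbourhood of $U_1$ of width $1$,

$$\phi^\varepsilon=\mathrm{id}+O(\varepsilon),\qquad(\omega\cdot I)\circ\phi^\varepsilon=\omega\cdot I-\varepsilon(\tilde A-A_0)I\cdot I+O(\varepsilon^2),$$

and therefore

$$(\Omega\cdot I+\tilde AI\cdot I)\circ\phi^\varepsilon=\Omega\cdot I+A_0I\cdot I+O(\varepsilon).$$

These error terms depend on $\tilde A$, but by Cauchy's estimates they tend to $0$ in a fixed analytic norm. Thus, for small $\varepsilon$,

$$H_\varepsilon\circ\phi^\varepsilon=\Omega\cdot I+A_0I\cdot I+P\quad\text{on }U_1,\qquad\|P\|\le C\delta,$$

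where $C$ and the norm do not depend on $\delta$.

Apply the KAM theorem on $U_{1-\delta}$. For small $\varepsilon$, the analytic symplectic map $\phi^\varepsilon$ sends this set into $U_1$. We obtain KAM tori of $H_\varepsilon$ in $U_1$, of the required regularity, that cover $U_1$ up to measure $C\sqrt\delta$. Since $\delta$ is arbitrary, the theorem follows. ∎

## 4. Proof of Theorem 2

By hypothesis, $f$ is bounded on $U_2$ in the class considered: in $C^l$, in every $C^l$, or in some Gevrey norm. All constants below are independent of $\varepsilon$.

If $0<|k|_1\le Q<1/\mu$, then $Q\Psi(Q)\le1/\varepsilon$, so $|k\cdot\Omega|\ge Q$. Letting $Q\to1/\mu$ gives

$$|k\cdot\Omega|\ge1/\mu\qquad\text{for }0<|k|_1<1/\mu.\tag{1}$$

This is all the arithmetic we use. Taking $|k|_1=1$ also gives $\varepsilon\le|\omega|\mu$.

### Step 1. A small kernel

Choose $M\ge1$ bounding $\|f\|_0$ and $\|Df\|_0$, and put $N=1/(2M\mu)$. Fix a smooth even function $\chi:\mathbb R^n\to[0,1]$ equal to $1$ for $|x|_1\le\frac14$ and to $0$ for $|x|_1\ge\frac12$. Let $S_N$ multiply the $k$-th Fourier coefficient in $\theta$ by $\chi(k/N)$. Define the real trigonometric polynomial

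$$G(\theta)=-\sum_{k\ne0}\frac{\chi(k/N)}{2\pi i\,k\cdot\Omega}\,e^{2\pi ik\cdot\theta}.$$

With $*$ denoting convolution in $\theta$, every continuous $g$ satisfies

$$\Omega\cdot\partial_\theta(G*g)=\langle g\rangle-S_Ng.\tag{2}$$

By (1), the numbers $k\cdot\Omega$ with $|k|_1<N/2$, which include $0$, are at mutual distance at least $1/\mu$. Hence

$$\sum_{0<|k|_1<N/2}|k\cdot\Omega|^{-2}\le2\mu^2\sum_{j\ge1}j^{-2}\le4\mu^2.$$

Since $\|\cdot\|_{L^1}\le\|\cdot\|_{L^2}$ on $\mathbb T^n$, Parseval's identity gives

$$\|G\|_{L^1}\le\mu,\qquad\|\nabla G\|_{L^1}\le N\mu=\frac1{2M}.\tag{3}$$

### Step 2. One contraction

**Lemma.** *The equation*

$$g(\theta,p)=f\big(\theta,\ p+(\nabla G*g)(\theta,p)\big)\tag{4}$$

*has a solution on $U_{3/2}$ that is bounded in the same class as $f$.*

*Proof.* Fix $|p|<3/2$. By (3), the right side of (4) maps the ball $\|g\|_0\le M$ of $C^0(\mathbb T^n)$ to itself, with Lipschitz constant at most $\frac12$. Let $g(\cdot,p)$ be its fixed point.

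If $f$ is $C^j$ for an integer $j\ge1$, the implicit function theorem shows that $p\mapsto g(\cdot,p)\in C^0(\mathbb T^n)$ is $C^j$. So $\nabla G*g$ is a trigonometric polynomial in $\theta$ whose coefficients are $C^j$ in $p$. Hence $Y(\theta,p)=(\theta,p+\nabla G*g)$ and $g=f\circ Y$ are $C^j$.

The bounds are the usual ones for an implicit function. Convolution commutes with derivatives, so, taking suprema over $\theta$ at fixed $p$,

$$\|DY\|\le1+\frac{\|Dg\|}{2M},\qquad\|D^jY\|\le\frac{\|D^jg\|}{2M}\quad(j\ge2).$$

The chain rule gives $\|Dg\|\le2M$ and $\|DY\|\le2$. For $j\ge2$, the term $(Df\circ Y)D^jY$ in Faà di Bruno's formula for $D^jg$ has norm at most $\frac12\|D^jg\|$. Moving it to the left gives

$$\frac{\|D^jg\|}{j!}\le2\sum_{m=2}^j\frac{\|D^mf\|_0}{m!}\sum_{\substack{j_1+\dots+j_m=j\\ j_i\ge1}}\ \prod_{i=1}^m\frac{\|D^{j_i}Y\|}{j_i!}.\tag{5}$$

Every $j_i$ is less than $j$, so induction gives the $C^j$ bounds.

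Suppose $l=j+\beta$ with $0<\beta<1$. The terms with $m\ge2$ in Faà di Bruno's formula are then bounded in $C^\beta$. Convolution also commutes with translations, so $w=\sup_z|D^jg(z+\zeta)-D^jg(z)|$ satisfies $w\le\frac12w+C|\zeta|^\beta$. This gives the $C^l$ bound.

Finally, suppose $\|f\|_{\alpha,L}\le K$. Put $a_1=2M$ and $a_j=\|D^jg\|/j!^\alpha$ for $j\ge2$. A multinomial coefficient with $m$ positive parts is at least $m!$, that is, $m!\,j_1!\cdots j_m!\le j!$. So (5) yields

$$a_j\le2K\sum_{m\ge2}L^m\sum_{j_1+\dots+j_m=j}a_{j_1}\cdots a_{j_m}.$$

The sums $\sigma_J=\sum_{j=1}^Ja_jt^j$ therefore satisfy $\sigma_{J+1}\le a_1t+2K\sum_{m\ge2}(L\sigma_J)^m$. For a small $t>0$ depending only on $K,L,M$, induction gives $\sigma_J\le2a_1t$ for all $J$. Thus $\|g\|_{\alpha,1/t}$ is bounded. ∎

### Step 3. The normal form

Put

$$u=G*g,\qquad h=\langle g\rangle,\qquad r=g-S_Ng.$$

Equations (2) and (4) give the exact identity

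$$H_\varepsilon(\theta,p+\partial_\theta u)=\Omega\cdot p+\Omega\cdot\partial_\theta u+g=\Omega\cdot p+h(p)+r(\theta,p).$$

By (3) and the lemma, $u=O(\mu)$ in the class of $f$. For small $\mu$, the maps

$$X(\theta,p)=(\theta+\partial_pu,\ p),\qquad Y(\theta,p)=(\theta,\ p+\partial_\theta u)$$

are therefore $O(\mu)$-close to the identity in $C^1$. So $X$ is a diffeomorphism of $U_{3/2}$, and $\Phi=Y\circ X^{-1}$ is the symplectic embedding with generating function $\theta\cdot p+u$. Both $X^{-1}$ and $\Phi$ are bounded in $C^{l-1}$, or in a Gevrey norm in the Gevrey case. We have

$$H_\varepsilon\circ\Phi=\Omega\cdot p+h(p)+r\circ X^{-1}.\tag{6}$$

Since $\Phi(U_\rho)=Y(U_\rho)$, there is a constant $C_1$ such that

$$U_{\rho-C_1\mu}\subset\Phi(U_\rho)\subset U_{\rho+C_1\mu}\qquad(\tfrac12\le\rho\le\tfrac32).\tag{7}$$

*The integrable part.* We have $g-f=\int_0^1\partial_If(\theta,p+t\partial_\theta u)\cdot\partial_\theta u\,dt$, which is $O(\mu)$ in $C^{l-1}$. Averaging, and using $\varepsilon=O(\mu)$, we get

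$$\|h-A_0p\cdot p\|_{l-1}\le C\mu.\tag{8}$$

*The remainder.* Write $S_Ng=\int_{\mathbb R^n}\check\chi(y)\,g(\theta-y/N,p)\,dy$, where $\check\chi$ is a Schwartz function of integral $1$. This gives $\|g-S_Ng\|_s\le CN^{-1}\|\partial_\theta g\|_s$. Since $1-S_N=(1-S_{N/2})^{m-1}(1-S_N)$, it follows that

$$\|r\|_s\le(C\mu)^m\|\partial_\theta^mg\|_s\qquad(m\ge1),\tag{9}$$

with $C$ independent of $m$ and $s$. So $\|r\|_{l-1}=O(\mu)$ in the $C^l$ case, and $\|r\|_s=O(\mu^m)$ for all $s,m$ in the smooth case.

In the Gevrey case, let $\|g\|_{\alpha,L}$ be bounded. Apply (9) with $s=0$ to $D^jg$, and use $(j+m)!\le2^{j+m}j!\,m^m$. This gives

$$\|r\|_{\alpha,2^\alpha L}\le(C_2\mu m^\alpha)^m\|g\|_{\alpha,L}.$$

The choice $m=\lfloor(eC_2\mu)^{-1/\alpha}\rfloor$ makes the right side $O(\exp(-c\mu^{-1/\alpha}))$.

In all three cases, the same estimate holds for $r\circ X^{-1}$, with a larger $L$ in the Gevrey case.

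### Step 4. Conclusion

*Part 1.* By (6), (8) and (9),

$$H_\varepsilon\circ\Phi=\Omega\cdot p+A_0p\cdot p+P,\qquad\|P\|_{l-1}\le C\mu.$$

Apply the KAM theorem with $s=l-1$ on $U_{1-C_1\mu}$, and map the tori by $\Phi$. By (7) they lie in $U_1$. Since $\Phi$ preserves volume, they cover $U_1$ up to measure $C\sqrt\mu$. They are $C^{l'}$ because $l'<l-2n=s-2n+1$. If $H$ is smooth, so are $\Phi$, $P$ and the tori.

*Parts 2 and 3.* In the smooth case, use the norm $\|\cdot\|_{3n}$ and put $\delta=\mu^{6\kappa}$. In the Gevrey case, use a Gevrey norm with $L$ large enough and put $\delta=\exp(-c\mu^{-1/\alpha})$. In both cases $h$ is bounded and $r\circ X^{-1}=O(\delta)$.

Let $\rho=1+C_1\mu$. Divide the cube $\{|p|<\rho\}$ into equal cubes of half-side $\lambda=\rho/\lceil\delta^{-1/3}\rceil$. On the cube with centre $p_0$, put $p=p_0+\lambda q$ and divide (6) by $\lambda^2$. By Taylor's formula, the result on $U_1$ is

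$$\text{const}+\frac{\Omega+\nabla h(p_0)}{\lambda}\cdot q+\tfrac12D^2h(p_0)q\cdot q+P,\qquad\|P\|\le C\Big(\lambda+\frac{\delta}{\lambda^2}\Big)\le C'\delta^{1/3}.$$

By (8), $\frac12D^2h(p_0)=A_0+O(\mu)$, so the KAM theorem applies on every cube with the same constants. The resulting tori cover $U_\rho$ up to measure $C\delta^{1/6}$. By (7), their images under $\Phi$ lie in $U_{1+2C_1\mu}$ and cover $U_1$ up to measure $C\delta^{1/6}$. They are smooth, respectively $\alpha$-Gevrey with uniform bounds.

Undoing the rescaling completes the proof of all three parts. ∎

## 5. Comparison with the statements in [Bo16]

Theorem 2 differs from Theorems 4–6 of the arXiv version of [Bo16] in three details.

**The definition of $\mu$.** There, $\mu=1/\Delta(c/\varepsilon)$ for a constant $c$. Since $\Psi$ is non-decreasing, $\Delta(x)\le\Delta(tx)\le t\Delta(x)$ for $t\ge1$. So this changes only the constants.

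**Lower bounds.** Lower bounds for $d_\varepsilon(\mathcal K)$, of the same order as the upper bounds, are also recorded there. They concern only the chosen family $\mathcal K$, since $H$ may be integrable. They can always be arranged by discarding tori. Indeed, each of our tori is a null set and only finitely many share a frequency. The measure induced on frequencies thus has no atoms, so there are subfamilies of every smaller measure.

**The boundary.** The Gevrey estimate is stated there with $\mathcal K\subset U_\varepsilon$. This needs the small correction made in part 3: tori crossing the boundary of $U_\varepsilon$ must be counted. To see why, take a Diophantine $\omega=(1,\omega_2)$ and

$$H=\omega\cdot I+(1+\sin2\pi\theta_1)I_1^2+I_2^2.$$

The quantity $E=I_1+(1+\sin2\pi\theta_1)I_1^2$ is conserved, and $\dot\theta_1$ is close to $1$. For small $\varepsilon$, a point with $\sin2\pi\theta_1\ge0$ and $\varepsilon-\varepsilon^2/2<I_1<\varepsilon$ has $E>\varepsilon$. When its orbit reaches $\sin2\pi\theta_1=-1$, it has $I_1=E>\varepsilon$. So every invariant set $\mathcal K\subset U_\varepsilon$ has $d_\varepsilon(\mathcal K)\ge\varepsilon/8$. Here $\mu$ is bounded by a positive power of $\varepsilon$, so no exponential estimate can hold for such a set.
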